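\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}

\title[Sharp conditions for monochromatic cycle partitions]{Sharp Ore- and Pósa-type conditions\\ for monochromatic cycle partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arras proved that if a $2$-edge-coloured graph on $n$ vertices has degree sequence $d_i>i+n/2+o(n)$ for $i<n/4$, then a red and a disjoint blue cycle cover all but $o(n)$ vertices. We show that they can cover all but one vertex, and all vertices if $n$ is even. The same holds if non-adjacent vertices have degree sum at least $3n/2+o(n)$. For odd $n$ the uncovered vertex is unavoidable, which disproves a conjecture of Arras and a conjecture of Barát and Sárközy. For large $n$, degree sums above $5(n-1)/3$ force a partition, and this is exactly best possible when $n$ is odd.

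We also determine all Pósa-type conditions under which three disjoint monochromatic cycles cover almost all vertices, solving a problem of Arras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Lehel conjectured that the vertex set of every $2$-edge-coloured complete graph can be partitioned into a red and a blue cycle.\footnote{The empty set, single vertices and single edges count as cycles throughout.} This was proved for large graphs by \L{}uczak, Rödl and Szemerédi~\cite{LRS} and by Allen~\cite{All}, and in general by Bessy and Thomassé~\cite{BT}. After approximate results of Balogh, Barát, Gerbner, Gyárfás and Sárközy~\cite{BBGGS} and of DeBiasio and Nelsen~\cite{DN}, Letzter~\cite{Let} extended the statement to all large $n$-vertex graphs of minimum degree at least $3n/4$. Allen, Böttcher, Lang, Skokan and Stein~\cite{ABLSS} showed that minimum degree $2n/3+o(n)$ gives a partition into three monochromatic cycles. For more colours, see the recent work of Di Braccio and Patel~\cite{DP}.

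Less is known when some vertices have smaller degree. Barát and Sárközy~\cite{BS} conjectured that a partition into a red and a blue cycle exists if all non-adjacent vertices have degree sum above $3n/2$. Arras~\cite[Conjecture~1.1]{Arr} conjectured the same for large graphs whose degree sequence $d_1\le\dots\le d_n$ satisfies $d_i>i+n/2$ for all $i<n/4$. Each paper proves a version of its conjecture with two error terms: the degree bound is raised by $\beta n$, and up to $\beta n$ vertices stay uncovered. Removing the second error term under the degree sum condition is Problem~9.2 of~\cite{ABLSS}.

\subsection{Main results}
Our first result reduces the number of uncovered vertices in \cite[Theorem~1.2]{Arr} and in~\cite{BS} from $\beta n$ to its optimal value.

\begin{theorem}\label{thm:two}
For every $\beta\in(0,1/2)$ there is $n_0$ with the following property. Let $G$ be a $2$-edge-coloured graph on $n\ge n_0$ vertices that satisfies one of the conditions
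\begin{enumerate}
\item[\textup{(P)}] $d_i>i+(1/2+\beta)n$ for all $1\le i<n/4$;
\item[\textup{(O)}] $\deg(u)+\deg(v)\ge(3/2+\beta)n$ for all non-adjacent $u\ne v$;
\item[\textup{(C)}] for all $1\le i<n/4$, we have $d_i>i+(1/2+\beta)n$ or $d_{\lceil(1/2-\beta)n\rceil}>n-i+\beta n$.
\end{enumerate}
Then a red and a disjoint blue cycle cover at least $n-1$ vertices. If $n$ is even and \textup{(P)} or \textup{(O)} holds, then they can be chosen to cover all vertices.
\end{theorem}

The Chvátal-type condition (C) is weaker than (P), and it is asymptotically best possible among monotone conditions on the degree sequence. It is modelled on the condition of Bondy~\cite{Bon} and Boesch~\cite{Boe} for high connectivity. In fact, a robust form of $(n/2)$-connectivity is all we need to cover $n-1$ vertices (Theorem~\ref{thm:general}).

For every $\beta<1/6$ and every large odd $n$, we construct a coloured graph that satisfies both (P) and (O) but has no partition into a red and a blue cycle. Hence both conjectures above are false, even with linear room in the degrees, and so is the statement in \cite[Problem~9.2]{ABLSS}. The next theorem gives corrected versions without error terms.

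\begin{theorem}\label{thm:exact}
There is $n_0$ with the following property. Let $G$ be a $2$-edge-coloured graph on $n\ge n_0$ vertices that satisfies one of the conditions
\begin{enumerate}
\item[\textup{(P$^*$)}] $d_i>i+2n/3$ for all $1\le i<n/6$;
\item[\textup{(O$^*$)}] $\deg(u)+\deg(v)>5(n-1)/3$ for all non-adjacent $u\ne v$.
\end{enumerate}
Then $V(G)$ can be partitioned into a red and a blue cycle.
\end{theorem}

For every large odd $n$, condition (O$^*$) is exactly best possible, and $2n/3$ cannot be replaced by $2n/3-3$ in (P$^*$).

We turn to three cycles. Call $(x,y)\in[0,1]\times(0,1]$ \emph{admissible} if the following holds for every $\beta>0$ and all large $n$: in every $2$-edge-coloured $n$-vertex graph with $d_i>i+(x+\beta)n$ for all $1\le i<yn$, three disjoint monochromatic cycles cover at least $(1-\beta)n$ vertices. Arras~\cite[Problem~1.5]{Arr} asked for the minimal admissible pairs and suggested that $(1/2,1/6)$ is one of them. We give a complete answer.

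\begin{theorem}\label{thm:three}
The pair $(x,y)$ is admissible if and only if $x+y\ge1-f(x)$, where
\[
f(x)=\begin{cases}
0&\text{if }x\le1/3,\\
3x-1&\text{if }1/3<x<3/8,\\
(4x-1)/3&\text{if }3/8\le x<2/5,\\
x/2&\text{if }x\ge2/5.
\end{cases}
\]
\end{theorem}

In particular, $x=1/2$ requires $y\ge1/4$. Note that the boundary jumps at $x=3/8$.

\subsection{Open problems}
We do not know the exact thresholds for even $n$. Can the term $\beta n$ in (P) and (O) be replaced by a constant? The Ore-type conjecture for three cycles \cite[Conjecture~1.3]{Arr} is also not settled here.

\subsection{Methodology}
Like~\cite{Arr}, we use \L{}uczak's connected matching method~\cite{Luc} and look for monochromatic components of a reduced graph whose union has no contracting set. For two cycles, we show that connectivity alone provides such components, and that their stable sets even expand. This lets us insert exceptional vertices and rebalance the clusters, following the scheme of~\cite{ABLSS}. The argument fails only if one colour is almost absent from an almost balanced cut. We treat these colourings directly, and they are the source of the constant $5/3$. For three cycles, we distinguish cases according to how the vertices of high degree are spread over the components.

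\subsection{Organisation of the paper}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:constructions} contains the lower bounds. Section~\ref{sec:tools} develops the embedding tools. In Section~\ref{sec:main} we deduce the theorems from three lemmas, which are proved in Sections~\ref{sec:two}, \ref{sec:extremal} and~\ref{sec:three}.

\section{Notation}\label{sec:notation}
Colour $1$ is red and colour $2$ is blue. A \emph{monochromatic component} is a component of the spanning subgraph formed by one colour, so each vertex lies in one red and one blue component. In reduced graphs, an edge may have both colours. In set operations we identify a graph with its vertex set, and $\ol U$ is the complement of $U$.

We write $e(A,B)$ for the number of adjacent pairs $(a,b)\in A\times B$. A \emph{hole} is a pair $(A,B)$ of disjoint non-empty vertex sets with $e(A,B)=0$, and its \emph{size} is $|A|+|B|$. For a stable set $S$ of a graph $H$, let $N_H(S)$ be the set of vertices with a neighbour in $S$. We call $S$ \emph{contracting} if $|N_H(S)|<|S|$. We call $H$ \emph{$\gamma$-expanding} if $|N_H(S)|\ge|S|+\gamma|H|$ for every non-empty stable set $S$. (This is called $\gamma$-robust Tutte in~\cite{ABLSS}.) Finally, $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.

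\section{Constructions}\label{sec:constructions}
Letzter~\cite{Let} used graphs made of a few large clusters and single special vertices to show that her minimum degree bound is sharp. Our first construction is of this kind, but exploits that the special vertex may have much smaller degree than the others.

\begin{construction}\label{con:odd}
Let $n=2k+3$ be large. Take disjoint sets $X,Y$ with $|X|=k+2$ and $|Y|=k$, and a further vertex $v$. Fix $I\subseteq X$ of size $\ell=\lfloor(n+5)/6\rfloor$ and $x_0\in X\sm I$. The red edges are $vx_0$ and all pairs between $X$ and $Y$. The blue edges are all pairs inside $Y$, all pairs inside $X$ that are not inside $I$, and all pairs between $v$ and $Y\cup I$.
\end{construction}

\begin{proposition}
This graph has no partition into a red and a blue cycle. Non-adjacent vertices have degree sum at least $\lfloor5(n-1)/3\rfloor$, and $d_i>i+2n/3-3$ for all $i\le n/3$.
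\end{proposition}

\begin{proof}
Suppose there is a partition. As $v$ separates $X$ from $Y$ in blue, the red cycle contains all of $X$ or all of $Y$. It avoids $v$, which has only one red edge, so it alternates between $X$ and $Y$. Thus it consists of $Y$ and $k$ vertices of $X$. The blue cycle is then a triangle formed by $v$ and two vertices of $I$, but $I$ is stable.

The vertex $v$ has degree $(n-1)/2+\ell$, the vertices of $I$ have degree $n-\ell$, and all others have degree at least $n-2$. This gives the bound on $d_i$. A non-adjacent pair containing $v$ has degree sum $(3n-5)/2+\ell=\lfloor5(n-1)/3\rfloor$. Any other non-adjacent pair lies in $I$ and has degree sum $2n-2\ell\ge5(n-1)/3$.
\end{proof}

Next, a colouring of DeBiasio and Nelsen~\cite{DN} shows that high connectivity is necessary.

\begin{proposition}
Let $G$ be an $n$-vertex graph with a hole $(A,B)$ such that $|A|,|B|\ge2$ and $n/2+2\le|A|+|B|\le n-2$. Then $G$ has a colouring in which any disjoint red and blue cycle miss at least two vertices.
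\end{proposition}

\begin{proof}
Let $Z=\ol{A\cup B}$. Colour the edges inside $A$ and those between $B$ and $Z$ blue, and the rest red. If the red cycle meets $B$ or the blue cycle meets $A$, then one of $A,B,Z$ is missed entirely. Otherwise each cycle has at most one more vertex in $A\cup B$ than in $Z$. So they cover at most $|Z|+2\le|A|+|B|-2$ vertices of $A\cup B$.
\end{proof}

For $2\le i<n/4$, apply this to $K_n$ minus a complete bipartite graph with classes of sizes $i$ and $\lceil n/2\rceil+2-i$. Its degree sequence dominates every degree sequence with $d_i\le i+\lfloor n/2\rfloor-3$ and $d_{\lceil n/2\rceil+2}\le n-i-1$. In this sense (C) is asymptotically best possible.

\begin{proposition}\label{prop:three}
If $x+y<1-f(x)$, then $(x,y)$ is not admissible.
\end{proposition}

\begin{proof}
We have $x<2/3$. Since $f$ is right-continuous and vanishes up to $1/3$, there is $\xi\in[1/3,2/3)$ with $\xi>x$ and $s:=f(\xi)<1-x-y$. Let $1/n\ll\beta\ll\eps\ll\xi-x,\,1-x-y-s$.

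We describe graphs by arrays of weights with sum $1$. Each entry $w$ stands for a clique on $(w+O(\eps))n$ vertices, called a \emph{cell}. Cells of weight $0$ are called \emph{markers} and have $\lceil\eps n\rceil$ vertices. Blank positions contain no vertices. Distinct cells are completely joined in red if they share a row, completely joined in blue if they share a column, and not joined otherwise. The \emph{degree} of a cell is the total weight in the union of its row and column.

Suppose the cells can be ordered so that each has degree at least $\min\{\xi+p,1-s\}$, where $p$ is the total weight of this cell and all earlier ones. Then $d_i\ge\min\{\xi n+i,(1-s)n\}-O(\eps n)$, so $d_i>i+(x+\beta)n$ for all $i<yn$. With $t=s+1-3\xi$, we use the arrays
\[
\begin{pmatrix}s&s&0\\ s&1-3s&\\ 0&&\end{pmatrix}\ \text{ if }\xi\ge\tfrac25,
\qquad
\begin{pmatrix}\xi+t&\xi-s&\xi-2s&0\\ s&s&0&\\ &0&&\\ 0&&&\end{pmatrix}\ \text{ if }\xi<\tfrac25.
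\]
In both, the markers have degree at least $\xi$ and come first in the order.

In the first array $\xi=2s$. The cell $(1,1)$ has degree $\xi+s$ and comes next, and the other cells have degree $1-s$. Give $(1,1)$ the size $(s-2\eps)n$ and the other cells of positive weight their nominal sizes, up to rounding. Colour $(1,2)$ and $(3,1)$ blue inside and all other cells red inside. Suppose three disjoint monochromatic cycles miss at most $\beta n$ vertices. The markers force a red cycle in row~$1$ and a blue cycle in column~$1$. Red cycles cover at most $(s-\eps)n+O(1)$ vertices of $(1,2)$, so there is also a blue cycle in column~$2$. Symmetrically, there is a red cycle in row~$2$. These are four cycles, a contradiction.

In the second array, colour the cells arbitrarily inside. A monochromatic cycle meets at most one of the four markers, so three cycles miss at least $\eps n$ vertices. The cells $(1,1)$ and $(1,2)$ have degree $1-s$ and come last. The cells $(2,2)$, $(2,1)$, $(1,3)$ have degrees $\xi+s$, $\xi+t+2s$, $1-2s$. If $\xi<3/8$, take them in this order, which works as $t=0$ and $1-2s=3-6\xi\ge2\xi$. If $\xi\ge3/8$, use the order $(2,2)$, $(1,3)$, $(2,1)$. This works as $1-2s\ge2\xi-s$ and $\xi+t+2s=2\xi$.
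\end{proof}

\section{Tools for embedding cycles}\label{sec:tools}

\subsection{Matchings}
For $b\colon V(H)\to\mathbb Z_{\ge0}$, a \emph{perfect $b$-matching} of $H$ is a function $w\colon E(H)\to\mathbb Z_{\ge0}$ with $\sum_{e\ni v}w(e)=b(v)$ for all $v$. We write $b(U)=\sum_{v\in U}b(v)$. The following results are due to Tutte; see \cite[Chapters~30 and~31]{Sch}.

\begin{lemma}\label{lem:tutte}
\begin{enumerate}[(1)]
\item $H$ has a perfect $2$-matching if and only if it has no contracting set.
\item $H$ has a perfect $b$-matching if and only if the following holds for all $U\subseteq V(H)$. If $I$ is the set of isolated vertices of $H-U$, then at most $b(U)-b(I)$ components $K$ of $H-U-I$ have odd $b(K)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:balance}
Let $H$ be a connected $\gamma$-expanding graph on $[r]$, and let $h\ge2r/\gamma$. If the integers $b(i)\in[(1-\gamma/2)h,h]$ have even sum, then $H$ has a perfect $b$-matching.
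\end{lemma}

\begin{proof}
The condition in Lemma~\ref{lem:tutte}(2) holds for $U=\emptyset$. For $U\ne\emptyset$ it suffices to show $b(U)-b(I)\ge r$. This is clear if $I=\emptyset$. Otherwise $|U|\ge|I|+\gamma r$, so $b(U)-b(I)\ge\gamma rh/2\ge r$.
\end{proof}

\subsection{Regularity}
A pair $(A,B)$ of disjoint sets is \emph{$(\eps,d)$-regular} if its density $e(A,B)/(|A||B|)$ is at least $d$ and differs by at most $\eps$ from the density of $(A',B')$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. It is \emph{$(\eps,d)$-regular in colour $c$} if this holds in some subgraph with all edges of colour $c$. We use the degree form of the regularity lemma (see~\cite{KS} and \cite[Lemma~4.2]{Arr}).

\begin{lemma}\label{lem:RL}
Let $1/n\ll1/r_1\ll1/r_0,\eps$ and $\eps\le d$. Every $2$-edge-coloured graph on $n$ vertices has a vertex partition $V_0,\dots,V_r$ with $r_0\le r\le r_1$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_r|=m$, and there are graphs $\Gamma_1,\Gamma_2$ on $[r]$, such that for each colour $c$:
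\begin{enumerate}[(1)]
\item $(V_i,V_j)$ is $(\eps,d)$-regular in colour $c$ for all $ij\in E(\Gamma_c)$;
\item for $i\in[r]$, each vertex of $V_i$ has at most $2dn$ neighbours in colour $c$ outside the sets $V_j$ with $ij\in E(\Gamma_c)$.
\end{enumerate}
\end{lemma}

We call $V_1,\dots,V_r$ the \emph{clusters} and $\Gamma=\Gamma_1\cup\Gamma_2$ the \emph{reduced graph}. For three cycles we need only the following standard form of \L{}uczak's method \cite[Lemma~4.3]{Arr}.

\begin{lemma}\label{lem:CL}
In Lemma~\ref{lem:RL}, let $1/r_0\ll\eps\ll d\ll\beta$. If $\Gamma$ has a perfect $2$-matching supported on at most three monochromatic components, then three disjoint monochromatic cycles cover at least $(1-\beta)n$ vertices of the original graph.
\end{lemma}

\subsection{Spanning paths and cycles}
We use a theorem of Kühn, Osthus and Treglown~\cite{KOT}.

\begin{theorem}\label{thm:KOT}
Let $1/N\ll\nu\le\tau\ll\delta$. Consider a digraph on $N$ vertices with all in- and outdegrees at least $\delta N$. Suppose that for every set $S$ with $\tau N<|S|<(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ inneighbours in $S$. Then the digraph has a Hamilton cycle.
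\end{theorem}

\begin{lemma}\label{lem:ham}
Let $1/N\ll\nu\le\tau\ll\delta$. Consider a bipartite graph with classes $X,Y$ of size $N$ and minimum degree at least $\delta N$. Suppose $e(A,B)\ge\nu N^2$ for all $A\subseteq X$, $B\subseteq Y$ with $|A|,|B|\ge\tau N$ and $|A|+|B|\ge(1-\tau)N$. Then any $x_1\in X$ and $y_1\in Y$ are the ends of a Hamilton path.
\end{lemma}

\begin{proof}
Let $A\subseteq X$ with $\tau N\le|A|\le(1-2\tau)N$, and let $B$ consist of the vertices of $Y$ with fewer than $\nu N$ neighbours in $A$. Then $e(A,B)<\nu N^2$, so $|Y\sm B|>|A|+\tau N$. Together with the minimum degree, this gives Hall's condition after deleting $x_1$ and $y_1$. Let $x_2y_2,\dots,x_Ny_N$ be the resulting matching. Define a digraph on $[N]$ with an arc from $i$ to $j\ne i$ whenever $x_iy_j$ is an edge. Theorem~\ref{thm:KOT} applies with $\nu/2,2\tau,\delta/2$ and gives a Hamilton cycle $1,j_2,\dots,j_N$. The required path is $x_1y_{j_2}x_{j_2}\dots y_{j_N}x_{j_N}y_1$.
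\end{proof}

\begin{lemma}[Embedding lemma]\label{lem:embed}
Let $1/m\ll1/r,\eps$ and $\eps\ll d,\gamma$. Let $G$ be a $2$-edge-coloured graph with vertex partition $V_0,\dots,V_r$, where $|V_0|\le\eps rm$ and $(1-\eps)m\le|V_i|\le m$ for $i\in[r]$. Let $H=H_1\cup H_2$ be a connected $\gamma$-expanding graph on $[r]$, where each $H_c$ either has no vertices or is connected and has an edge. Suppose that
\begin{enumerate}[(1)]
\item $(V_i,V_j)$ is $(\eps,d)$-regular in colour $c$ for all $ij\in E(H_c)$;
\item every vertex $v$ of $G$ has at least $\gamma r$ \emph{hosts}, that is, clusters $V_i$ such that for some $c$ with $i\in H_c$, the vertex $v$ has at least $dm$ neighbours in colour $c$ in $V_i$.
\end{enumerate}
Then a red cycle $C_1$ and a disjoint blue cycle $C_2$ cover all but at most one vertex, where $C_c$ is empty if $H_c$ is. They can cover all vertices if $|G|$ is even or some $H_c$ is not bipartite.
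\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tutte}(1), $H$ has a perfect $2$-matching. Split each cluster into two almost equal halves, and replace each edge of $H_c$ by the four corresponding edges. The hypotheses then hold with $2r,\lceil m/2\rceil,3\eps,d/2,\gamma/2$, bipartiteness is unaffected, and the $2$-matching yields a perfect matching. So we may assume that $H$ has a perfect matching $M$. For each edge $e$ of $H$, fix a colour $c(e)$ with $e\in E(H_{c(e)})$. Let $\eps\ll\mu\ll d,\gamma$.

Call a vertex \emph{exceptional} if it lies in $V_0$, or if it lies in $V_i$ and has fewer than $dm/2$ neighbours in colour $c(ij)$ in $V_j$, where $ij\in M$. Each cluster contains at most $\eps m$ exceptional vertices. A vertex is \emph{free} if it is not exceptional and has not been used yet. Until the last step, each cluster will contain at least $(1-2\mu)m$ free vertices. While this is so, the following holds.
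\begin{itemize}
\item[$(*)$] Let $i_1\dots i_\ell$ be a walk in $H_c$ with $\ell\ge2$. Let $a\ne b$ be non-free vertices with at least $dm/2$ neighbours in colour $c$ in $V_{i_1}$ and $V_{i_\ell}$, respectively. Then there is a path $av_1\dots v_\ell b$ of colour $c$ with free vertices $v_k\in V_{i_k}$.
\end{itemize}
Indeed, choose $v_1,\dots,v_{\ell-2}$ greedily, each with at least $dm/2$ neighbours in colour $c$ in the next cluster. Regularity then gives an edge $v_{\ell-1}v_\ell$ between the two sets of candidates.

\emph{Step 1: Exceptional vertices.} There are at most $2\eps rm$ of them, so we can greedily assign each to a host and a corresponding colour, with at most $\sqrt\eps m$ vertices per cluster. Fix $i$ and $c$, and regard the vertices assigned to them as trivial paths. While there are more than $2/d$ paths, two of them have ends with a common free neighbour in colour $c$ in $V_i$, because each end has at least $dm/2$ such neighbours. Merge these two paths through that vertex. (This idea goes back to~\cite{EGP}.) In the end at most $4r/d$ paths cover all exceptional vertices.

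\emph{Step 2: Short cycles.} For every $c$ and $ij\in E(H_c)$, choose an edge of colour $c$ between free vertices of $V_i$ and $V_j$, each having at least $dm/2$ neighbours in colour $c$ in the other cluster. Call these disjoint edges \emph{anchors}. Using $(*)$ with walks of length $O(r)$, join all anchors and all paths of colour $c$ into one cycle $C_c$. At an exceptional end of a path, the connection starts in its host.

If some $H_c$ is not bipartite, we can choose the parity of one walk so that the number of free vertices becomes even. If both are bipartite, then both cycles are even. To see this, map each non-exceptional vertex of $C_c$ to its cluster and each exceptional vertex to an $H_c$-neighbour of its host, which is a homomorphism to $H_c$. Hence the number of free vertices is even unless $|G|$ is odd and both $H_c$ are bipartite. In that case, discard one free vertex.

\emph{Step 3: Balancing.} Now $V_i$ contains $n_i\in[(1-2\sqrt\eps)m,m]$ free vertices. Let $q=\lceil(1-\mu)m\rceil$ and $b(i)=n_i-q$. As $r$ is even, Lemma~\ref{lem:balance} with $h=\mu m$ gives a perfect $b$-matching $w$. For each $e=ij\notin M$ with $w(e)>0$, use $(*)$ to replace the anchor of $e$ in colour $c(e)$ by a path with $w(e)$ new vertices in each of $V_i$ and $V_j$.

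\emph{Step 4: Completion.} For each $e=ij\in M$, both $V_i$ and $V_j$ now contain exactly $q+w(e)$ free vertices. Together with the ends of the anchor of $e$ in colour $c(e)$, they span a balanced bipartite graph of this colour with minimum degree at least $dm/4$. By regularity, Lemma~\ref{lem:ham} applies with $\tau=2\eps$ and $\nu=d\eps^2$. Replace the anchor by a Hamilton path of this graph with the same ends.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{A connectivity condition for two cycles}

\begin{definition}
An $n$-vertex graph is \emph{$\beta$-cohesive} if $e(A,B)\ge\beta|A||B|$ for all disjoint vertex sets $A,B$ with $|A|+|B|\ge(1/2-\beta)n$. It is \emph{strongly $\beta$-cohesive} if this also holds when $A$ and $B$ are allowed to intersect.
\end{definition}

Both properties persist when $\beta$ decreases, so we always assume $\beta\le1/1000$. Taking $|A|=1$ shows that large $\beta$-cohesive graphs have minimum degree at least $(1/2+\beta)n$.

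\begin{theorem}\label{thm:general}
Let $1/n\ll\beta$ and let $G$ be a $2$-edge-coloured $\beta$-cohesive graph on $n$ vertices. Then a red and a disjoint blue cycle cover at least $n-1$ vertices. If $G$ is strongly $\beta$-cohesive, and in addition $n$ is even or \textup{(P$^*$)} or \textup{(O$^*$)} holds, then they can cover all vertices.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:exact}]
For large $n$, conditions (P$^*$) and (O$^*$) imply (P) and (O), respectively, with $\beta=1/20$. So let $1/n\ll\gamma\ll\beta$. By Theorem~\ref{thm:general}, it suffices to show that (P) and (O) imply strong $\gamma$-cohesion and that (C) implies $\gamma$-cohesion.

Suppose $|A|\le|B|$, $|A|+|B|\ge(1/2-\gamma)n$ and $e(A,B)<\gamma|A||B|$. Let $A'$ be the set of vertices in $A$ with at most $\sqrt\gamma|B|$ neighbours in $B$, and define $B'$ symmetrically. Then $|A'|>(1-\sqrt\gamma)|A|$ and $|B'|>(1-\sqrt\gamma)|B|$. Degrees are at most $n-|B|+\sqrt\gamma n$ in $A'$ and at most $n-|A|+\sqrt\gamma n$ in $B'$. Any $u\in A'$ has a non-neighbour $v\ne u$ in $B'$, and this pair violates (O).

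Let $i=\min\{|A'|,\lceil n/4\rceil-1\}$. Then $i+|B|\ge(1/2-2\sqrt\gamma)n$, so $d_i\le i+(1/2+3\sqrt\gamma)n$ and (P) fails. If $A$ and $B$ are disjoint, then $A'\cup B'$ consists of at least $(1/2-2\sqrt\gamma)n$ vertices of degree at most $n-i+\sqrt\gamma n$, so (C) fails as well.
\end{proof}

Theorem~\ref{thm:general} rests on two lemmas.

\begin{lemma}[Structural lemma for two cycles]\label{lem:two}
Let $1/r\ll\eta<1/2$. Let $\Gamma$ be a graph on $r$ vertices in which every edge is red, blue or both, and every hole has size at most $(1/2-\eta)r$. Suppose that no monochromatic component has order strictly between $(1/2-\eta)r$ and $(1/2+\eta)r$. Then one of the following holds.
\begin{enumerate}[(a)]
\item There are a red component $R$ and a blue component $B$ such that $|R\cap B|>r/2$ and $R\cup B$ is spanning and $\eta$-expanding. If all stable sets of $\Gamma$ have fewer than $r/4$ vertices, then $R$ and $B$ are not both bipartite.
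\item Some monochromatic component is spanning and $\eta$-expanding.
\end{enumerate}
\end{lemma}

\begin{lemma}[Extremal lemma]\label{lem:extremal}
Let $1/n\ll\eta\ll\beta$. Theorem~\ref{thm:general} holds if $V(G)$ has a partition into two sets of size at least $(1/2-\eta)n$ with at most $\eta n^2$ blue edges between them.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:RL} with $1/n\ll1/r_1\ll1/r_0\ll\eps\ll d\ll\eta\ll\beta$. Suppose that a monochromatic component of $\Gamma$, say a blue one, has order within $\eta r$ of $r/2$. At most $2dn^2$ blue edges leave the union of its clusters, so Lemma~\ref{lem:extremal} applies with $2\eta$. Assume from now on that there is no such component.

A hole in $\Gamma$ of size above $(1/2-\eta)r$ would give disjoint unions of clusters $A,B$ with $|A|+|B|\ge(1/2-\beta)n$, $|B|\ge n/5$ and $e(A,B)\le4dn|A|<\beta|A||B|$. So there is no such hole. If $G$ is strongly cohesive, the same argument with $A=B$ shows that stable sets of $\Gamma$ have fewer than $r/4$ vertices. Apply Lemma~\ref{lem:two}.

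In case (a), every vertex of $G$ has at least $\beta n/2$ neighbours in the clusters of $R\cap B$. So it has at least $\beta m/4\ge2dm$ neighbours in each of at least $\beta r/4$ of these clusters, which are therefore hosts. Lemma~\ref{lem:embed} with $H_1=R$, $H_2=B$ and parameters $2\eps,d,\eta$ gives the result.

In case (b), let the component $R$ be red. It is not bipartite, since the larger class would not expand. Let $D$ be the set of vertices $v$ for which fewer than $\eta r/2$ clusters contain at least $dm/2$ red neighbours of $v$. As $R$ has minimum degree at least $\eta r$, regularity and double counting give $|D\cap V_i|\le2\eps m$ for $i\in[r]$. Hence $|D|\le3\eps n$. Vertices of $D$ have red degree at most $\beta n/2$, so any two have at least $\beta n$ common blue neighbours.

If $|D|\le1$, let $C=D$. Otherwise order $D$ cyclically and join consecutive vertices through distinct common blue neighbours outside $D$ to form a blue cycle $C$. In doing so, avoid clusters from which $\sqrt\eps m$ such neighbours have been taken; these clusters contain at most $3\sqrt\eps n$ vertices in total. Then $|C\cap V_i|\le2\sqrt\eps m$ for $i\in[r]$. Apply Lemma~\ref{lem:embed} to $G-C$ with $H_1=R$, empty $H_2$ and parameters $2\sqrt\eps,d/4,\eta/2$. It gives a red cycle through all remaining vertices.
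\end{proof}

\subsection{Pósa-type conditions for three cycles}

\begin{definition}
A graph $G$ is \emph{$(x,z)$-Pósa} if every non-empty vertex set $U$ contains a vertex of degree greater than $\min\{|U|+x|G|,(1-z)|G|\}$.
\end{definition}

\begin{lemma}[Structural lemma for three cycles]\label{lem:three}
Let $1/3<x\le2/3$ and $z=f(x)$. Every $2$-edge-coloured $(x,z)$-Pósa graph has at most three monochromatic components whose union is spanning and has no contracting set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Necessity is Proposition~\ref{prop:three}. So let $x+y\ge1-f(x)$. If $x\le1/3$, then no large graph satisfies the degree condition, and there is nothing to prove. If $x>2/3$, we may decrease $x$ to $2/3$. Thus assume $1/3<x\le2/3$ and put $z=f(x)$. The degree condition gives $d_i\ge\min\{i+xn,(1-z)n\}+\beta n/2$ for all $i$.

Apply Lemma~\ref{lem:RL} with $1/r_0\ll\eps\ll d\ll\beta$. For non-empty $U\subseteq[r]$, the clusters of $U$ contain at least $(|U|/r-\eps)n$ vertices. One of these has degree at least $(\min\{|U|/r+x,1-z\}+\beta/2-\eps)n$, and all but $4dn$ of its neighbours lie in clusters adjacent to its own. Hence $\Gamma$ is $(x,z)$-Pósa. Keep one colour on each edge of $\Gamma$ and apply Lemma~\ref{lem:three}. Each resulting component lies in a monochromatic component of $\Gamma$, so Lemmas~\ref{lem:tutte}(1) and~\ref{lem:CL} finish the proof.
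\end{proof}

\section{Proof of the structural lemma for two cycles}\label{sec:two}
Let $\Gamma$ be as in Lemma~\ref{lem:two}. The bound on holes implies that $\Gamma$ is connected and has minimum degree at least $(1/2+\eta)r$.

\subsection{Component structure}

\begin{lemma}\label{lem:cover}
There are a red component $R$ and a blue component $B$ that together contain all vertices of $\Gamma$.
\end{lemma}

\begin{proof}
Let $F$ be the bipartite graph in which a red and a blue component are adjacent if they intersect. It is connected because $\Gamma$ is. Suppose $L_1L_2L_3L_4L_5$ is a path in $F$, or a $4$-cycle with $L_5=L_1$. Then $L_2\cap L_3$, $L_2\sm L_3$, $L_3\sm L_2$ and $\ol{L_2\cup L_3}$ are all non-empty, the last one containing $L_4\cap L_5$. So $(L_2\cap L_3,\ol{L_2\cup L_3})$ and $(L_2\sm L_3,L_3\sm L_2)$ are holes of total size $r$, which is impossible. Hence $F$ is a tree of diameter at most three, and some edge $RB$ of $F$ meets all edges.
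\end{proof}

\subsection{Proof of the structural lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Take $R,B$ from Lemma~\ref{lem:cover}. If neither is spanning, then $(R\sm B,B\sm R)$ is a hole, so $|R\cap B|\ge(1/2+\eta)r$. Otherwise we may assume that $R$ is spanning and $B$ is a largest blue component. This leaves two cases. In both we use that a stable set $S$ whose neighbourhood $N$ has size at least $(1/2+\eta)r$ satisfies $|N|\ge|S|+2\eta r$.

\emph{Case 1: $Z=R\cap B$ has at least $(1/2+\eta)r$ vertices.} The graph $H=R\cup B$ contains all edges that meet $Z$. Let $S$ be non-empty and stable in $H$, and let $N=N_H(S)$. If $S$ meets $Z$ or $Z\subseteq N$, then $|N|\ge(1/2+\eta)r$. Otherwise $(S,Z\sm N)$ is a hole, so $|S|+|Z|-|N|\le(1/2-\eta)r$ and $|N|\ge|S|+2\eta r$. Thus $H$ is $\eta$-expanding.

Suppose that all stable sets have fewer than $r/4$ vertices, but $R$ and $B$ are bipartite. Let $P_0,P_1$ be the classes of $R$. Each $Z\cap P_i$ is a union of two stable sets, so $|Z\cap P_i|<r/2$. In particular, both of these sets are non-empty. If $P_i\not\subseteq B$, then $(P_i\sm B,B\sm P_{1-i})$ is a hole of size $r-|P_{1-i}|$. Then $|P_{1-i}|>r/2$, so $P_{1-i}\not\subseteq B$, and in turn $|P_i|>r/2$. This is absurd, so $V(R)\subseteq V(B)$. By symmetry $Z=V(\Gamma)$, contradicting $|Z\cap P_0|+|Z\cap P_1|<r$. Hence (a) holds.

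\emph{Case 2: $R$ is spanning and all blue components have order at most $(1/2-\eta)r$.} Let $S$ be non-empty and stable in $R$, and put $N=N_R(S)$ and $W=\ol{S\cup N}$. We may assume $|N|<(1/2+\eta)r$. For each blue component $L$ meeting $S$, the pair $(S\cap L,\ol{N\cup L})$ is then a hole, so
\[
|N|+|W\cap L|\ge(1/2+\eta)r.
\]
If $S\subseteq L$, compare this with $|S|+|W\cap L|\le(1/2-\eta)r$. If $S$ meets two blue components, add their inequalities to get $2|N|+|W|\ge(1+2\eta)r$. Either way $|N|\ge|S|+2\eta r$, so (b) holds.
\end{proof}

\section{Proof of the extremal lemma}\label{sec:extremal}
Let $G$ be as in Lemma~\ref{lem:extremal} and choose $\eta\ll\rho\ll\nu\ll\tau\ll\beta$. Every vertex has at least $(\beta-\eta)n$ neighbours across the given cut. So at most $8\eta n/\beta$ vertices have fewer than $\beta n/2$ red neighbours across it. Those of red degree below $\beta n/2$ form a set $D$. Place each of the others opposite a part in which it has at least $\beta n/4$ red neighbours. We obtain a partition $X,Y,D$ of $V(G)$ such that:
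\begin{itemize}
\item $|X|,|Y|\ge(1/2-\rho)n$, and at most $\rho n^2$ blue edges join $X$ to $Y$;
\item each vertex of $X\cup Y$ has at least $\beta n/5$ red neighbours on the other side;
\item each vertex of $D$ has blue degree at least $(1/2+\beta/2)n$.
\end{itemize}
In particular, $|D|$ and $\bigl||X|-|Y|\bigr|$ are at most $2\rho n$. Each vertex of $D$ has at least $\beta n/4$ blue neighbours on each side, and any two have at least $\beta n$ common blue neighbours.

Call a set $Q$ \emph{small} if $|Q|\le30\rho n$, and call $|X\sm Q|-|Y\sm Q|$ its \emph{surplus}. A side is \emph{red} if it spans at least $\sqrt\rho n^2$ red edges, and \emph{blue} otherwise. After deleting a small set, a red side still contains a red subgraph of minimum degree at least $\sqrt\rho n/2$, and hence red paths of all lengths up to $30\rho n$.

\subsection{Red and blue paths}

\begin{claim}\label{cl:red}
Let $Q\supseteq D$ be small with surplus $k\ge0$.
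\begin{enumerate}[(1)]
\item If $k=1$, then any two vertices of $X\sm Q$ are the ends of a red path with vertex set $\ol Q$.
\item If $X\sm Q$ contains a red path with $k$ edges (in particular, if $k=0$), then $\ol Q$ is the vertex set of a red cycle.
\end{enumerate}
\end{claim}

\begin{proof}
Let $Q'\supseteq D$ have surplus $0$ and at most $\nu n$ vertices, and put $N=|X\sm Q'|$. The red graph between $X\sm Q'$ and $Y\sm Q'$ has minimum degree at least $\beta n/6$. By cohesion, sets $A,B$ as in Lemma~\ref{lem:ham} are joined by at least $\beta\tau^2N^2-\rho n^2\ge\nu N^2$ red edges. So any two vertices on opposite sides are the ends of a red Hamilton path of this graph.

For $k=0$, apply this to the ends of a red edge. For (1), add one of the two vertices to $Q$ and let the Hamilton path run from the other to a red neighbour of the first. For (2) with $k\ge1$, add the inner vertices of the given path to $Q$ and join its ends as in (1).
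\end{proof}

\begin{claim}\label{cl:blue}
Suppose $X$ is blue, and let $A,B\subseteq X$ have size at least $\beta n/5$.
\begin{enumerate}[(1)]
\item There is $a\in A$ such that for every small $Q\not\ni a$ and every odd $k\le30\rho n$, some blue path on $k$ vertices in $X\sm Q$ starts at $a$ and ends in $A$.
\item For every small $Q$ and every integer $k\in[\rho n,30\rho n]$, some blue path on $k$ or $k-1$ vertices in $X\sm Q$ starts in $B$ and ends in $A$. If $G$ is strongly $\beta$-cohesive, there is one on exactly $k$ vertices.
\end{enumerate}
The same holds for $Y$.
\end{claim}

\begin{proof}
Take $A_0\subseteq A$ of size $\lceil\beta n/5\rceil$. Each vertex has at least $\beta n/2$ neighbours in $X\sm A_0$, so at least $\tau n^2$ blue edges join $A_0$ to $X\sm A_0$. They contain a bipartite graph $F$ of minimum degree at least $\tau n$. Let $A_1$ be its class in $A_0$. Greedy paths in $F$ prove (1) for any $a\in A_1$.

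For (2), let $A_{j+1}$ be the set of vertices in $X$ with at least $\nu n$ blue neighbours in $A_j$. If $G$ is not strongly cohesive, also include all of $A_j$ in $A_{j+1}$. Let $T=X\sm A_{j+1}$. If $|A_j|,|T|\ge\tau n$, then $e(A_j,T)\le(\nu+2\sqrt\rho)n^2<\beta|A_j||T|$, and so $|A_j|+|T|<(1/2-\beta)n$. By induction,
\[
|A_{j+1}|\ge\min\{|A_j|+\beta n/2,\ |X|-\tau n\}.
\]
Hence $A_j$ meets $B\sm Q$ for all $j\ge j_0=\lceil2/\beta\rceil$. In the strongly cohesive case, start in $(A_k\cap B)\sm Q$ and pass greedily through $A_{k-1},\dots,A_1$. Otherwise start in $(A_{j_0}\cap B)\sm Q$, reach $A_1$ in fewer than $j_0$ steps, and continue in $F$ for a suitable even number of steps.
\end{proof}

\subsection{Balancing the sides}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Using common blue neighbours, any non-empty $D'\subseteq D$ can be covered by a blue path $P(D')$ that has its ends in $D'$ and whose other $|D'|-1$ vertices lie outside $D$.

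\emph{Case 1: Both sides are red.} In the same way, cover $D$ by a blue cycle on at most $2|D|$ vertices. By symmetry its surplus lies in $[0,4\rho n]$, and Claim~\ref{cl:red}(2) completes the partition.

\emph{Case 2: $X$ is red and $Y$ is blue, or vice versa.} Assume the former. Let $P=P(D)$ if $D\ne\emptyset$. Otherwise let $P$ be a single vertex of $Y$ with at least $\beta n/4$ blue neighbours in $Y$. By Claim~\ref{cl:blue}(2), we can close $P$ to a blue cycle through a path in $Y$ on $10\rho n\pm1$ vertices. Its surplus lies in $[5\rho n,15\rho n]$, and Claim~\ref{cl:red}(2) again completes the partition.

\emph{Case 3: Both sides are blue and $|D|\ge2$.} Take $v\in D$ and join it to one end of $P(D\sm\{v\})$ through a blue path in $Y$ on $10\rho n\pm1$ vertices. The resulting path has surplus $k\in[5\rho n,15\rho n]$. Close it through a blue path in $X$ on $k$ or $k-1$ vertices. In the latter case, which we can avoid if $G$ is strongly cohesive, discard one more vertex of $X$. The surplus is now $0$, and Claim~\ref{cl:red}(2) applies.

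\emph{Case 4: Both sides are blue and $|D|\le1$.} If $|X|=|Y|$, take $D$ as the blue cycle. So assume $|X|>|Y|$. Let $v$ be the vertex of $D$ if there is one, and otherwise a vertex of $X$ with fewer than $\beta n/2$ red neighbours in $X$. Put $X'=X\sm\{v\}$ and $k=|X'|-|Y|$, so that $0\le k\le2\rho n$ and $n=2|Y|+k+1$. The set $I$ of blue neighbours of $v$ in $X$ satisfies
\begin{equation}\label{eq:I}
|I|\ge\deg(v)-(1/2+\rho+\beta/2)n\ge\beta n/4.
\end{equation}
By Claim~\ref{cl:red}(2), a blue cycle consisting of $v$ and $k$ vertices of $X'$ gives a partition. Such a cycle exists trivially if $k=0$, and by Claim~\ref{cl:blue}(1) with $A=I$ if $k$ is odd. This covers all even $n$. For even $k\ge2$, we can use $k-1$ vertices and discard one. It remains to find a partition when $k\ge2$ is even, $G$ is strongly cohesive, and (P$^*$) or (O$^*$) holds.

\emph{Suppose $k\ge4$.} Call $a\in I$ \emph{flexible} if some blue path on two or four vertices in $X'$ starts at $a$ and ends in $I$. If at least $\beta n$ vertices are flexible, apply Claim~\ref{cl:blue}(1) to the set of these vertices. It extends one of the short paths to a blue path on $k$ vertices in $X'$ with both ends in $I$, and we are done. So assume that fewer are flexible.

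Both (P$^*$) and (O$^*$) imply minimum degree above $2n/3$, so $|I|\ge(1/6-\beta)n$ by~\eqref{eq:I}. Let $J$ be the set of non-flexible vertices of $I$ with fewer than $\beta n$ red neighbours in $X$. Then $|J|\ge(1/6-3\beta)n$, and $J$ spans no blue edge. Moreover, $J$ contains two vertices $a,a'$ of degree above $4n/5$. Under (P$^*$), this holds because fewer than $2n/15$ vertices have degree at most $4n/5$. Under (O$^*$), it holds because $J$ contains two disjoint non-adjacent pairs. The blue neighbourhoods of $a$ and $a'$ in $X'\sm\{a,a'\}$ each have more than $n/4$ vertices. By strong cohesion and since $X$ is blue, a blue edge joins them. So $a$ is flexible, a contradiction.

\emph{Suppose $k=2$.} If $I$ spans a blue edge, we have the required blue triangle. If $X'$ spans a red edge, take as the blue cycle an edge from $v$ to $I$ that avoids it, and apply Claim~\ref{cl:red}(2). If $v$ has two red neighbours in $X'$, take a third vertex $u\in X'$ as the blue cycle. Claim~\ref{cl:red}(1) with $Q=\{u,v\}$ joins the two neighbours by a red path, which we close through $v$.

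If none of this happens, then $I$ is stable, so its vertices have degree at most $n-|I|$. Also,
\[
\deg(v)\le|Y|+|I|+1=(n-1)/2+|I|.
\]
Under (P$^*$), the bound $\deg(v)>1+2n/3$ gives $|I|>n/6+3/2$. For $i=\lceil n/6\rceil-1$ we get $d_i\le n-|I|<i+2n/3$, a contradiction. Under (O$^*$), two vertices of $I$ give $2(n-|I|)>5(n-1)/3$, that is, $|I|<(n+5)/6$. Then $v$ has a non-neighbour, and their degree sum is at most $(n-1)/2+|I|+n-2<5(n-1)/3$. This is again a contradiction.
\end{proof}

\section{Proof of the structural lemma for three cycles}\label{sec:three}
Let $G$, $x$ and $z$ be as in Lemma~\ref{lem:three}, and note that $0<z\le x/2\le1/3$. In this section all sizes and degrees are divided by $|G|$, and \emph{component} means monochromatic component. A vertex is \emph{high} if its degree exceeds $1-z$. Equivalently, its non-neighbours (including itself) form a set of size less than $z$.

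\begin{observation}\label{obs:deg}
\begin{enumerate}[(1)]
\item All degrees exceed $x$.
\item A non-empty set $U$ without high vertices contains a vertex of degree above $|U|+x$, and $|U|<1-x-z$. So the set of high vertices has size at least $x+z$.
\item If $A\ne\emptyset$, $|B|\ge z$ and $e(A,B)=0$, then $|A|+|B|<1-x$.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (1) and (2) follow from the definition. In (3), degrees in $A$ are at most $1-|B|\le1-z$, so (2) applies to $A$.
\end{proof}

Given a family of components, let $H$ be the graph on $V(G)$ formed by their edges. The other edges of $G$ are \emph{lost}. The family is \emph{good} if $H$ has no contracting set. A good family covers $V(G)$, since an isolated vertex is contracting. So we seek a good family with at most three members. For a contracting set $S$ we always write $N=N_H(S)$; note that $|N|<1/2$.

\begin{observation}\label{obs:lost}
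Let $S$ be contracting in $H$.
\begin{enumerate}[(1)]
\item $S$ contains a vertex that loses more than $x$ edges, or a high vertex that loses more than $(1-x)/2$ edges. In either case it loses more than $(1-x)/2$ edges.
\item If $|S|\ge z$ and the vertices of a set $T$ with $|T|\ge1-x$ lose no edges, then $T\subseteq N$.
\end{enumerate}
\end{observation}

\begin{proof}
A high vertex of $S$ loses more than $1/2-z\ge(1-x)/2$ edges. If there is none, some vertex of $S$ has degree above $|S|+x>|N|+x$. For (2), we have $e(T\sm N,S)=0$ and $|T\sm N|+|S|>1-x$, so $T\sm N=\emptyset$ by Observation~\ref{obs:deg}(3).
\end{proof}

If every two high vertices share a component, then one component contains them all, because pairwise intersecting edges of a bipartite graph have a common vertex. Hence Lemma~\ref{lem:three} follows from the next three lemmas.

\subsection{A spanning component}

\begin{lemma}
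If some component is spanning, then there is a good family of size at most three.
\end{lemma}

\begin{proof}
Let it be red, and add the two largest blue components $B_1,B_2$ (or the only one). Put $T=B_1\cup B_2$ and suppose $S$ is contracting. List the other blue components as $B_3,B_4,\dots$ so that $b_i=|B_i\sm N|$ is non-increasing, padding the list with empty sets. Each has size at most $1/3<x$. So $S$ contains a high vertex, and
\[
|N|+b_3>1-z.
\]
Thus $|S|>|N|>2/3-z\ge z$ and $|T|\ge2b_3>1-2z\ge1-x$. By Observation~\ref{obs:lost}(2), $T\subseteq N$. Now $2b_3\le|N|<1-|N|<z+b_3$, so $b_3<z$ and $1-|N|<2z\le x$.

Let $U=S\sm(B_3\cup B_4)$. Then $|U|>|N|-b_3-b_4\ge0$, and degrees in $U$ are at most $|N|+b_5$. This is at most $|N|+(1-|N|)/3<2/3$, so $U$ has no high vertex. It is also less than $|U|+b_3+b_4+b_5\le|U|+1-|N|<|U|+x$, contradicting Observation~\ref{obs:deg}(2).
\end{proof}

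\subsection{Two high vertices without a common component}
In Case~2 below, the idea of locating the contracting sets in opposite cells comes from \cite[Section~7]{Arr}, which builds on~\cite{ABLSS}.

\begin{lemma}
If two high vertices share no component, then there is a good family of size at most three.
\end{lemma}

\begin{proof}
Let their red components be $R_1,R_2$ and their blue components $B_1,B_2$, respectively. Call the sets $C_{ij}=R_i\cap B_j$ \emph{cells}. Both $\ol{R_1\cup B_1}$ and $\ol{R_2\cup B_2}$ have size below $z$, so
\begin{equation}\label{eq:diag}
|C_{12}|+|C_{21}|>1-2z\ge1-x.
\end{equation}

\emph{Case 1: One of these two cells, say $C_{21}$, is empty.} Put $R=R_1$, $B=B_2$ and $Z=C_{12}$. A vertex outside $R\cup B$ would have no neighbour in $Z$ and hence degree below $x$. So $R\cup B$ is spanning. The sets $R\sm B$ and $B\sm R$ form a hole and each contains a high vertex, so both have size below $z$. Every other component lies in one of them. Let $L$ be a largest such component, and suppose $S$ is contracting for $\{R,B,L\}$.

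Each vertex loses fewer than $z$ edges, so $|S|>|N|>x-z\ge z$. By Observation~\ref{obs:lost}, $Z\cup L\subseteq N$ and $S$ contains a high vertex. Its neighbours in $S$ lie in a single component other than $R$ and $B$. Hence $|S|<z+|L|\le|Z|+|L|\le|N|$, a contradiction.

\emph{Case 2: Both are non-empty.} By Observation~\ref{obs:deg}(3) and~\eqref{eq:diag}, both have size below $z$, and hence above $1-3z\ge1-x-z$. So all four cells contain high vertices, and $|\ol{R_i\cup B_j}|<z$ for all $i,j$.

Let $B_*=\ol{B_1\cup B_2}$, and assume by symmetry that $|R_1\cap B_*|\ge|R_2\cap B_*|$. A vertex of $B_*\sm R_2$ would have degree at most
\[
|\ol{R_2}|+|R_2\cap B_*|\le|\ol{R_2}|+|B_*\sm R_2|=|\ol{R_2\cup B_1}|+|\ol{R_2\cup B_2}|<x.
\]
So $B_*\subseteq R_2$, and then $B_*=\emptyset$ by our assumption. The same holds in red. Thus the four cells partition $V(G)$ and each has size below $z$. In particular $x\ge2z>1/2$.

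Suppose that for each $L\in\{R_1,R_2,B_1,B_2\}$, the other three components have a contracting set $S_L$. Vertices outside $L$ lose no edges and have degree above $1/2$, so $S_L\subseteq L$. The parts of $S_L$ in the two cells of $L$ have disjoint neighbourhoods. So we may assume that $S_L$ lies in a single cell $C$. Let $C'$ be the cell outside $L$ that shares a component with $C$. We claim that
\begin{equation}\label{eq:cell}
|C|\ge|S_L|>|C'|.
\end{equation}
By symmetry, let $L=R_1$, $C=C_{11}$ and $C'=C_{21}$. A vertex of $S_L$ has degree at most $|N|+|C_{11}|+|C_{12}|$, so $|S_L\cup C_{12}|>x-z\ge z$. No edge joins $C_{21}\sm N$ to $S_L\cup C_{12}$, and by~\eqref{eq:diag} their sizes sum to more than $1-x$. Observation~\ref{obs:deg}(3) gives $C_{21}\subseteq N$, which proves~\eqref{eq:cell}.

Relabel so that $C_{11}$ is a largest cell. By~\eqref{eq:cell}, $S_{R_2}$ lies in $C_{22}$, so $|C_{22}|>|C_{12}|$, and therefore $S_{R_1}\subseteq C_{11}$. Symmetrically $S_{B_1}\subseteq C_{11}$. Since
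\[
|S_{R_1}|+|S_{B_1}|>|C_{21}|+|C_{12}|>1-2z\ge z>|C_{11}|,
\]
these two sets share a vertex. Its blue degree is below $|S_{R_1}|<z$ and its red degree is below $|S_{B_1}|<z$. This contradicts Observation~\ref{obs:deg}(1).
\end{proof}

\subsection{All high vertices in one component}

\begin{lemma}
If a non-spanning component contains all high vertices, then there is a good family of size at most three.
\end{lemma}

\begin{proof}
Let this component $R$ be red. By Observation~\ref{obs:deg}(2), some vertex of $\ol R$ has more than $x$ neighbours in $R$. Let $B$ be its blue component, and put
\[
Z=R\cap B,\qquad X=R\sm B,\qquad Y=B\sm R,\qquad U=\ol{R\cup B}.
\]
Then $|Z|=x+t$ for some $t>0$. If $U=\emptyset$, the components other than $R,B$ are disjoint subsets of $\ol Z$. After adding a largest one to $\{R,B\}$, each vertex loses at most $(1-x)/2$ edges, so the family is good by Observation~\ref{obs:lost}(1). Assume from now on that $U\ne\emptyset$.

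Some vertex of $U$ has more than $x$ neighbours outside $U$. Let $R',B'$ be its red and blue components, and put $X'=B'\cap R$, $Y'=R'\cap B$ and $M=R'\cap B'\subseteq U$. Then $|X'|+|Y'|>x$. Call a component \emph{minor} if it is none of $R,B,R',B'$. All minor components avoid $Z\cup X'\cup Y'$, so their union has size below $1-2x<(1-x)/2<x$. By Observation~\ref{obs:deg}(1), no vertex lies in two minor components. Hence $U\subseteq R'\cup B'$.

A vertex of $Z$ can be high only if $|U|<z$, and a vertex of $X$ only if $|Y|<z$. In particular, $\min\{|Y|,|U|\}<z$. Moreover,
\begin{equation}\label{eq:high}
\text{if $|X|\le x$ and $\max\{|Y|,|U|\}\ge z$, then $t>|U|$.}
\end{equation}
Indeed, the high vertices do not all fit into $X$, so $|U|<z$. Then $|Y|\ge z$, so all high vertices lie in $Z$, and $t\ge z$.

\emph{Step 1: We may assume $|R'|\le x$.} Otherwise $|X|<1-2x<x$ and $|Y|+|U|>2z$, so $t>|U|$ by~\eqref{eq:high}. All components other than $R,B,R'$ lie in $U\cup\ol{Z\cup R'}$, which has size below $1-2x$. So $\{R,B,R'\}$ is good by Observation~\ref{obs:lost}(1).

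\emph{Step 2: We may assume $U\not\subseteq B'$.} Otherwise $\{R,B,B'\}$ covers $V(G)$ and each vertex loses at most $x$ edges. A high vertex loses edges only in a minor component, so this family is good.

Fix $w\in U\sm B'$, so $w\in R'$. It has no neighbour in $Z\cup X'$, so $A=\ol{Z\cup X'}$ has size above $x$. With $s=3x-1+t$, it follows that
\begin{equation}\label{eq:sizes}
|X'|<1-2x-t\qquad\text{and}\qquad|Y|\ge|Y'|>x-|X'|>s.
\end{equation}

\emph{Step 3: We have $|M|\le s$.} Suppose not. Then $z>\min\{|Y|,|U|\}>s>3x-1$. By the definition of $f$, this forces $3/8\le x<2/5$ and $3z=4x-1$. Some $a\in A$ has degree above $\min\{|A|+x,1-z\}\ge2x$, and thus fewer than $1-2x$ non-neighbours. It is not in $U$, because $|Z|>1-2x$. It is not in $X\sm X'$, because then it would have no neighbour in $Y\cup M$, a set of size above $6x-2\ge1-2x$. So $a\in Y$, and $|X|<1-2x$. Consequently $|Y|+|U|>x-t$ and
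\[
3\max\{|Y|,|U|\}>(x-t)+s=4x-1=3z.
\]
Now~\eqref{eq:high} gives $t>|U|>s>t$, a contradiction.

\emph{Step 4: We have $U\subseteq R'$ and $|B'|<x$.} Suppose $w'\in U\sm R'$, so $w'\in B'$. All neighbours of $w$ and $w'$ lie in $\ol Z$, so they have more than $2x-(1-x-t)=s$ common neighbours. Each of these lies in $M$, or in both the blue component of $w$ and the red component of $w'$. The latter two are minor and hence disjoint. This contradicts Step~3. So $U\subseteq R'$ and $B'=X'\cup M$, and~\eqref{eq:sizes} gives $|B'|<1-2x-t+s=x$.

\emph{Step 5: The family $\{R,B,R'\}$ is good.} It covers $V(G)$, and each vertex loses at most $x$ edges. Suppose $S$ is contracting. By Observation~\ref{obs:lost}(1), $S$ contains a high vertex $v$ that loses more than $(1-x)/2$ edges, so $v\in X'$. Its neighbours lie in $N\cup B'$, whence
\[
|S|>|N|>1-x-z.
\]
Let $N'=(N\cap R')\sm B'$. If $S\cap M$ is non-empty, it contains a vertex of degree above $|S\cap M|+x$, and all neighbours of this vertex lie in $B'\cup N'$. So in any case $|S\cap M|\le|N'|$. The disjoint sets $N'$ and $S\sm B'$ consist of non-neighbours of $v$, so their total size is below $z$. Therefore
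\[
|S|\le|X'|+|S\cap M|+|S\sm B'|<1-2x+z\le1-x-z,
\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} P.~Allen, \emph{Covering two-edge-coloured complete graphs with two disjoint monochromatic cycles}, Combin. Probab. Comput. \textbf{17} (2008), 471--486.

\bibitem{ABLSS} P.~Allen, J.~Böttcher, R.~Lang, J.~Skokan and M.~Stein, \emph{Partitioning a 2-edge-coloured graph of minimum degree $2n/3+o(n)$ into three monochromatic cycles}, European J. Combin. (2024), 103838. Numbering as in arXiv:2204.00496.

\bibitem{Arr} P.~Arras, \emph{Ore- and Pósa-type conditions for partitioning 2-edge-coloured graphs into monochromatic cycles}, Electron. J. Combin. \textbf{30} (2023), P2.18. Numbering as in arXiv:2202.06388.

\bibitem{BBGGS} J.~Balogh, J.~Barát, D.~Gerbner, A.~Gyárfás and G.~N.~Sárközy, \emph{Partitioning 2-edge-colored graphs by monochromatic paths and cycles}, Combinatorica \textbf{34} (2014), 507--526.

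\bibitem{BS} J.~Barát and G.~N.~Sárközy, \emph{Partitioning 2-edge-colored Ore-type graphs by monochromatic cycles}, J. Graph Theory \textbf{81} (2016), 317--328.

\bibitem{BT} S.~Bessy and S.~Thomassé, \emph{Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture}, J. Combin. Theory Ser. B \textbf{100} (2010), 176--180.

\bibitem{Boe} F.~T.~Boesch, \emph{The strongest monotone degree condition for $n$-connectedness of a graph}, J. Combin. Theory Ser. B \textbf{16} (1974), 162--165.

\bibitem{Bon} J.~A.~Bondy, \emph{Properties of graphs with constraints on degrees}, Studia Sci. Math. Hungar. \textbf{4} (1969), 473--475.

\bibitem{DN} L.~DeBiasio and L.~Nelsen, \emph{Monochromatic cycle partitions of graphs with large minimum degree}, J. Combin. Theory Ser. B \textbf{122} (2017), 634--667.

\bibitem{DP} F.~Di Braccio and V.~Patel, \emph{Monochromatic cycle partitions of $r$-edge-coloured graphs with high minimum degree}, arXiv:2601.22117 (2026).

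\bibitem{EGP} P.~Erd\H{o}s, A.~Gyárfás and L.~Pyber, \emph{Vertex coverings by monochromatic cycles and trees}, J. Combin. Theory Ser. B \textbf{51} (1991), 90--95.

\bibitem{KS} J.~Komlós and M.~Simonovits, \emph{Szemerédi's regularity lemma and its applications in graph theory}, Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2, János Bolyai Math. Soc., 1996, 295--352.

\bibitem{KOT} D.~Kühn, D.~Osthus and A.~Treglown, \emph{Hamiltonian degree sequences in digraphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 367--380.

\bibitem{Let} S.~Letzter, \emph{Monochromatic cycle partitions of 2-coloured graphs with minimum degree $3n/4$}, Electron. J. Combin. \textbf{26} (2019), P1.19.

\bibitem{Luc} T.~\L{}uczak, \emph{$R(C_n,C_n,C_n)\le(4+o(1))n$}, J. Combin. Theory Ser. B \textbf{75} (1999), 174--187.

\bibitem{LRS} T.~\L{}uczak, V.~Rödl and E.~Szemerédi, \emph{Partitioning two-coloured complete graphs into two monochromatic cycles}, Combin. Probab. Comput. \textbf{7} (1998), 423--436.

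\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\end{thebibliography}

\end{document}
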